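\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Visual RAAG subgroups without disk diagrams]{Visual right-angled Artin subgroups without disk diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Dani--Levcovitz characterization of finite-index visual right-angled Artin subgroups of $2$-dimensional right-angled Coxeter groups. We also reprove their criterion, valid in every dimension, for a graph with at most two components to define a visual right-angled Artin subgroup. An explicit permutation action and an Euler characteristic count take the place of disk diagrams and completions. The argument shows in addition that two of the conditions in these theorems can be checked by counting squares.
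\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a \emph{right-angled Artin group} (RAAG)
\[
A_\G=\langle V(\G)\mid st=ts \text{ whenever } \{s,t\}\in E(\G)\rangle .
\]
Adding the relation $s^2=1$ for each vertex $s$ gives the \emph{right-angled Coxeter group} (RACG) $W_\G$, which is called \emph{$2$-dimensional} when $\G$ has no triangles. We are interested in recognizing RAAGs inside RACGs, in the following sense.

\begin{definition}[RAAG system, \cite{DL24}]
The \emph{commuting graph} of a generating set $S$ of a group $G$ is the graph $\D$ on $S$ whose edges are the pairs of distinct commuting elements. The pair $(G,S)$ is a \emph{RAAG system} if the natural surjection $\phi\colon A_\D\to G$ is injective.
\end{definition}

Davis--Januszkiewicz \cite{DJ} showed that each RAAG is commensurable to a RACG. To go in the other direction, LaForge \cite{LaF} considered subgroups that can be seen in the complement graph $\G^c$. An edge $\{s,t\}$ of $\G^c$ gives an element $st\in W_\G$ of infinite order, well defined up to inversion. The edge set $E(\La)$ of a subgraph $\La\subset\G^c$ therefore generates a subgroup $G$ of $W_\G$. It is called a \emph{visual RAAG subgroup} when $(G,E(\La))$ is a RAAG system.

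\begin{qn}
Which subgraphs $\La$ define visual RAAG subgroups of finite index?
\end{qn}

Dani--Levcovitz answered this question in dimension two. Their answer involves six graph-theoretic conditions, which we recall in Sections~\ref{sec:visual} and~\ref{sec:index}.

\begin{introtheorem}[{\cite[Theorem 4.8]{DL24}}]\label{thm:main}
Suppose that $\G$ is triangle-free and that $\La\subset\G^c$ has no isolated vertices. For $G=\langle E(\La)\rangle$, the following are equivalent.
\begin{enumerate}
\item $(G,E(\La))$ is a RAAG system and $[W_\G:G]$ is finite.
\item $(G,E(\La))$ is a RAAG system and $[W_\G:G]\in\{2,4\}$, the index being $4$ if $W_\G$ is not virtually free.
\item $\La$ has at most two components, and $\cR_1$--$\cR_4$, $\cF_1$ and $\cF_2$ hold.
\end{enumerate}
\end{introtheorem}

The purpose of this article is to give a short proof of Theorem~\ref{thm:main}. On the way we prove the next result, which has no hypothesis on dimension or index. The equivalence of (1) and (2) is \cite[Theorem 3.18]{DL24}. The numerical criterion (3) appears to be new. Here $b_1$ denotes the first Betti number.

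\begin{introtheorem}\label{thm:two}
Let $\G$ be arbitrary, and suppose that $\La\subset\G^c$ has at most two components and no isolated vertices. Let $G=\langle E(\La)\rangle$, let $\D$ be the commuting graph of $E(\La)$, and let $\Sigma$ be the subgraph of $\G$ induced on $V(\La)$. The following are equivalent.
\begin{enumerate}
\item $(G,E(\La))$ is a RAAG system.
\item $\cR_1$--$\cR_4$ hold.
\item $\cR_1$ and $\cR_2$ hold, and $|E(\D)|=b_1(\Sigma)$.
\end{enumerate}
\end{introtheorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It obtains the injectivity of $\phi$ from a long study of chains of hyperplanes in disk diagrams. A fifth condition $\cR_5$ and a further disk diagram induction are used to exclude a third component of $\La$, and the index is computed with the completions of \cite{DL21}. Cashen--Edletzberger \cite{CE} later restated the conditions in the one-ended case and gave an algorithm for finding $\La$, and further applications appear in \cite{Cas,CDEK}. These papers take the theorem as an input.

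Our proof has two main steps. The first attaches an element of $A_\D$, the \emph{holonomy}, to each loop of $\G$ that alternates between two components of $\La$. A short induction shows that $\cR_3$ and $\cR_4$ make the holonomy trivial. This lets us write down an action of $W_\G$ on four copies of $A_\D$, from which the injectivity of $\phi$ is evident. The second step is the observation that the squares of $\G$ with both diagonals in $\La$ are linearly independent in homology. Expanding cycles in terms of such squares gives the necessity of $\cR_3$ and $\cR_4$. Their independence also bounds $|E(\D)|$, so that if $\La$ had three or more components, the Euler characteristic of $A_\D$ would be too small. The only substantial results we quote are the contractibility of the Davis complex and the asphericity of the Salvetti complex, both in dimension two. Theorem~\ref{thm:two} needs neither.

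Several ingredients come from earlier work. The necessity of $\cR_1$ and $\cR_2$ is due to LaForge \cite{LaF}, and we follow the argument in \cite{DL24}. Up to conjugacy, the holonomy of a cycle is the word used in \cite[Lemma 3.16]{DL24} to show that $\cR_4$ is necessary. The move that pushes a cycle off a leaf of its convex hull occurs in that proof too, and is close to the dismantling in \cite{CE}. Here we use both to prove sufficiency. The description of $G$ as the kernel of a coloring homomorphism, which we prove directly, is derived from Theorem~\ref{thm:main} in \cite[Corollary 4.9]{DL24}. Proving injectivity by building an action is a classical device of van der Waerden \cite{vdW}. Finally, there is a parallel with Bestvina--Brady groups. Their Dicks--Leary presentations \cite{DiL} have relators indexed by loops, and Chang--Ruffoni \cite{CR1,CR2} reduce these to RAAG presentations using suitable spanning trees.

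\section{Background}

\subsection{Terminology and notation}
Graphs are finite and simplicial, and $\G$ is always non-empty. A \emph{loop} is a closed edge path. A \emph{cycle} is a loop of length at least three without repeated vertices, and a \emph{square} is a cycle of length four. Homology has rational coefficients. For a graph $X$, the space $H_1(X)$ is the span of the cycles in the space of $1$-chains. If $X$ is connected, its dimension is $b_1(X)=|E(X)|-|V(X)|+1$.

\subsection{Right-angled Coxeter groups}
For distinct non-adjacent vertices $s,t$ of $\G$, killing all other generators defines a surjection $\pi_{s,t}$ from $W_\G$ to the infinite dihedral group $\langle s,t\mid s^2,t^2\rangle$. The following consequence is well known.

\begin{lemma}\label{lem:commute}
Let $\{s,t\}$ and $\{u,v\}$ be distinct edges of $\G^c$. Then $st$ and $uv$ commute if and only if these edges are the diagonals of a square of $\G$.
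\end{lemma}

\begin{proof}
The diagonals of a square clearly commute. If the edges share a vertex, say $t=v$, then $\pi_{s,t}$ sends $st$ and $uv$ to $st$ and $t$, which do not commute. If the edges are disjoint and, say, $s$ is not adjacent to $u$, then $\pi_{s,u}$ sends them to $s$ and $u$, which do not commute.
\end{proof}

\subsection{Euler characteristics}
If a group has a finite classifying space, the Euler characteristic of that space is an invariant of the group, denoted by $\chi$.

When $\D$ is triangle-free, the presentation complex of $A_\D$ is its Salvetti complex, which is aspherical (see \cite{Cha}). Hence
\begin{equation}\label{eq:chiA}
\chi(A_\D)=1-|V(\D)|+|E(\D)|.
\end{equation}

Now let $\G$ be triangle-free, with $n$ vertices and $m$ edges. The Davis complex of $W_\G$ has vertex set $W_\G$, an edge for each coset $w\langle s\rangle$ with $s\in V(\G)$, and a square for each coset $w\langle s,t\rangle$ with $\{s,t\}\in E(\G)$. It is contractible (see \cite{Dav}). A torsion-free subgroup $G$ of finite index $N$ acts freely on it, with $N$, $Nn/2$ and $Nm/4$ orbits of vertices, edges and squares. Hence
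\begin{equation}\label{eq:chiW}
\chi(G)=\frac N4\,(4-2n+m).
\end{equation}

\section{Visual RAAG subgroups}\label{sec:visual}

In this section and the next, we fix $\G$ and a subgraph $\La\subset\G^c$ without isolated vertices. We write $G=\langle E(\La)\rangle$, let $\D$ be the commuting graph of $E(\La)$, and let $\phi\colon A_\D\to G$ be the natural map. The word ``adjacent'' refers to $\G$ unless we say otherwise. A component of $\La$ and its vertex set are denoted by the same letter. If $u$ and $v$ lie in one component, then multiplying the edges of a path between them shows that $uv\in G$.

\begin{definition}[Conditions $\cR_1$ and $\cR_2$]
Condition $\cR_1$ says that $\La$ is a forest. Condition $\cR_2$ says that no two vertices of the same component of $\La$ are adjacent in $\G$.
\end{definition}

\begin{lemma}[\cite{LaF}]\label{lem:R12}
If $\phi$ is injective, then $\cR_1$ and $\cR_2$ hold.
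\end{lemma}

\begin{proof}
If either fails, then $\La$ contains a non-trivial path without repeated edges whose endpoints $u,v$ are equal or adjacent. Let $g\in A_\D$ be the product of its edges, each oriented along the path. Then $g$ has infinite order, as one sees in the abelianization, but $\phi(g^2)=(uv)^2=1$.
\end{proof}

Assume from now until the proof of Theorem~\ref{thm:two} that $\cR_1$ and $\cR_2$ hold. For distinct components $C,D$ of $\La$, let $\G_{CD}$ be the bipartite graph on $C\cup D$ formed by the edges of $\G$ between $C$ and $D$. Its cycles are the \emph{$2$-component cycles} of \cite{DL24}. For a non-constant loop $\gamma$ in $\G_{CD}$, let $T_C(\gamma)$ and $T_D(\gamma)$ be the smallest subtrees of $\La$ containing the vertices of $\gamma$ in $C$ and in $D$ respectively.

\begin{definition}[Conditions $\cR_3$ and $\cR_4$]
These conditions require the following for all distinct components $C,D$ of $\La$.
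\begin{itemize}
\item[$\cR_3$:] For each square $\gamma$ of $\G_{CD}$, every vertex of $T_C(\gamma)$ is adjacent to every vertex of $T_D(\gamma)$.
\item[$\cR_4$:] For each cycle $\gamma$ of $\G_{CD}$, every edge of $\gamma$ lies in a square of $\G_{CD}$ whose vertices belong to $T_C(\gamma)\cup T_D(\gamma)$.
\end{itemize}
\end{definition}

Choose a root $r_C$ in each component $C$. Inverting generators if necessary, we take the generator corresponding to each edge of $\La$ to be $e=uv$, where $v$ is the endpoint nearer the root. For $v\in C$, let $x_v\in A_\D$ be the product of the edges along the path in $\La$ from $v$ to $r_C$. Then $\phi(x_v)=vr_C$. For $u,v\in C$, the element $x_ux_v^{-1}$ is the product, with suitable signs, of the edges on the path in $\La$ from $u$ to $v$.

\begin{definition}[Holonomy]
The \emph{holonomy} of a path $\gamma=(v_0,\dots,v_k)$ in $\G_{CD}$ is
\[
h(\gamma)=(x_{v_1}^{-1}x_{v_0})(x_{v_2}^{-1}x_{v_1})\cdots(x_{v_k}^{-1}x_{v_{k-1}})\in A_\D .
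\]
\end{definition}

Holonomy is multiplicative under concatenation and is inverted by reversing the path. In particular, moving the basepoint of a loop conjugates its holonomy.

\subsection{Necessity of $\cR_3$ and $\cR_4$}
A \emph{$\La$-square} is a square of $\G$ both of whose diagonals are edges of $\La$. By Lemma~\ref{lem:commute}, the $\La$-squares, viewed as subgraphs, correspond bijectively to the edges of $\D$. By $\cR_2$, each lies in exactly one of the graphs $\G_{CD}$.

Fix distinct components $C$ and $D$. We identify the $1$-chains of the complete bipartite graph on $C$ and $D$ with $\Q C\otimes\Q D$, letting $c\otimes d$ be the edge from $c$ to $d$. This space contains $H_1(\G_{CD})$. For an edge $e=uv$ of $\La$, put $\partial e=u-v$. If $e$ and $f$ are edges of $C$ and $D$, then $\partial e\otimes\partial f$ is the square of the complete bipartite graph with diagonals $e$ and $f$. It lies in $\G$, and so is a $\La$-square, exactly when $\{e,f\}\in E(\D)$.

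Let $p_e(v)$ be $1$ if $e$ is on the path in $\La$ from $v$ to its root, and $0$ otherwise. Extending linearly, we have $p_e(\partial e)=1$ and $p_e(\partial e')=0$ for $e'\ne e$.

\begin{lemma}\label{lem:expand}
The chains $\partial e\otimes\partial f$ are linearly independent, and each cycle $\gamma$ of $\G_{CD}$ satisfies
\begin{equation}\label{eq:expand}
\gamma=\sum_{e\in E(T_C(\gamma))}\ \sum_{f\in E(T_D(\gamma))}(p_e\otimes p_f)(\gamma)\;\partial e\otimes\partial f .
\end{equation}
In particular, $\G_{CD}$ contains at most $b_1(\G_{CD})$ $\La$-squares, with equality if and only if they span $H_1(\G_{CD})$.
\end{lemma}

\begin{proof}
The functionals $p_e\otimes p_f$ are dual to the chains $\partial e\otimes\partial f$, so these chains are independent. If $\gamma=(c_1,d_1,\dots,c_k,d_k,c_{k+1})$ with $c_{k+1}=c_1$, then
\begin{equation}\label{eq:cycle}
\gamma=\sum_{i=1}^k(c_i-c_{i+1})\otimes d_i=\sum_{i=1}^k(c_i-c_{i+1})\otimes(d_i-d_k).
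\end{equation}
The difference of two vertices of a tree is a signed sum of the $\partial e$ along the path between them. So $\gamma$ is a combination of the chains in \eqref{eq:expand}, and duality gives the coefficients.
\end{proof}

\begin{lemma}\label{lem:span}
If $\phi$ is injective, then the $\La$-squares in $\G_{CD}$ span $H_1(\G_{CD})$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cycle of $\G_{CD}$. If $c\in C$ and $d\in D$ are adjacent, then they commute, so
\[
\phi(h(c,d))=r_D\,d\,c\,r_C=(r_Dc)(r_Cd)^{-1}.
\]
The reversed edge gives the inverse. The product around $\gamma$ therefore telescopes to $\phi(h(\gamma))=1$, and so $h(\gamma)=1$.

Let $e$ and $f$ be edges of $C$ and $D$ with $\{e,f\}\notin E(\D)$. By \eqref{eq:expand}, it is enough to show that $(p_e\otimes p_f)(\gamma)=0$. The integer Heisenberg group has generators $X,Y$ with $Y^{-1}X=ZXY^{-1}$, where $Z$ is central of infinite order. Define a homomorphism $\rho$ on $A_\D$ by sending $e$ to $X$, $f$ to $Y$, and the other generators to $1$. Then
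\[
\rho(h(c,d))=Y^{-p_f(d)}X^{p_e(c)}=Z^{p_e(c)p_f(d)}\,\rho(x_c)\rho(x_d)^{-1}.
\]
Telescoping again, we obtain $1=\rho(h(\gamma))=Z^{(p_e\otimes p_f)(\gamma)}$.
\end{proof}

\begin{lemma}\label{lem:R34}
If the $\La$-squares in $\G_{CD}$ span $H_1(\G_{CD})$ for all $C\neq D$, then $\cR_3$ and $\cR_4$ hold.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cycle of $\G_{CD}$. By linear independence, every $\partial e\otimes\partial f$ with non-zero coefficient in \eqref{eq:expand} is a $\La$-square. Each edge of $\gamma$ must occur in one of them, which proves $\cR_4$. If $\gamma$ is a square, then \eqref{eq:cycle} reads $\gamma=(c_1-c_2)\otimes(d_1-d_2)$, so all coefficients in \eqref{eq:expand} are $\pm1$. Thus each edge of $T_C(\gamma)$ spans a $\La$-square with each edge of $T_D(\gamma)$, which proves $\cR_3$.
\end{proof}

\subsection{Sufficiency of $\cR_1$--$\cR_4$}
We first show that the conditions kill the holonomy, and then use this to construct an action of $W_\G$.

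\begin{lemma}\label{lem:trivial}
If $\cR_3$ and $\cR_4$ hold, then every loop in $\G_{CD}$ has trivial holonomy.
\end{lemma}

\begin{proof}
Suppose not. Among the shortest loops with non-trivial holonomy, choose $\gamma$ so that $T=T_C(\gamma)$ has as few vertices as possible. A loop of length two has trivial holonomy, and a loop with a repeated vertex splits there into two shorter loops. So $\gamma$ is a cycle, and $T$ has at least two vertices. Let $c$ be a leaf of $T$, and let $c'$ be its neighbor in $T$. By the definition of $T$, the vertex $c$ lies on $\gamma$. Basing $\gamma$ in $D$, we find a subpath $(d,c,d')$ with $d\ne d'$.

By $\cR_4$, the edge $\{c,d\}$ lies in a square with a second vertex $c''$ in $T$. The path in $T$ from $c$ to $c''$ passes through $c'$, so $c'$ is adjacent to $d$ by $\cR_3$. In the same way, $c'$ is adjacent to $d'$. Now apply $\cR_3$ to the square with vertices $c,d,c',d'$. It shows that in $A_\D$ the element $x_cx_{c'}^{-1}$ commutes with every edge on the path in $\La$ from $d$ to $d'$, and hence with $x_dx_{d'}^{-1}$. Therefore
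\[
h(d,c,d')=x_c^{-1}(x_dx_{d'}^{-1})x_c=x_{c'}^{-1}(x_dx_{d'}^{-1})x_{c'}=h(d,c',d').
\]
Replacing $c$ by $c'$ in $\gamma$ gives a loop $\gamma'$ with the same length and holonomy, and with $T_C(\gamma')\subset T\setminus\{c\}$. This contradicts the choice of $\gamma$.
\end{proof}

In the next lemma we allow $C$ or $D$ to be empty, so that it also covers graphs $\La$ with fewer than two components. In that case $\G_{CD}$ has no edges.

\begin{lemma}\label{lem:action}
If $\La=C\sqcup D$ and every loop in $\G_{CD}$ has trivial holonomy, then $\phi$ is injective.
\end{lemma}

\begin{proof}
Choose a base vertex in each component of $\G_{CD}$. For $v\in C\cup D$, let $y_v$ be the holonomy of a path from $v$ to the base vertex of its component. By hypothesis this does not depend on the path. For adjacent $c\in C$ and $d\in D$ we then have $y_c=(x_d^{-1}x_c)y_d$, that is,
\begin{equation}\label{eq:xy}
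x_cy_d=x_dy_c .
\end{equation}
Let each $c\in C$ and $d\in D$ act on the set $A_\D\times\{0,1,2,3\}$ by the involution
\begin{align*}
c&\colon\quad (g,0)\leftrightarrow(gx_c,1),\qquad (g,2)\leftrightarrow(gy_c,3),\\
d&\colon\quad (g,0)\leftrightarrow(gx_d,2),\qquad (g,1)\leftrightarrow(gy_d,3),
\end{align*}
and let the remaining vertices of $\G$ act trivially. Suppose that $c$ and $d$ are adjacent. As $g$ varies, the quadruples
\[
(g,0),\qquad (gx_c,1),\qquad (gx_d,2),\qquad (gx_cy_d,3)
\]
partition the set. By \eqref{eq:xy}, the involutions $c$ and $d$ act on each quadruple as $(0\,1)(2\,3)$ and $(0\,2)(1\,3)$, so they commute. By $\cR_2$, every edge of $\G$ outside $\G_{CD}$ has an endpoint that acts trivially. We have thus defined a right action of $W_\G$.

An edge $e=uv$ of $\La$ sends $(g,0)$ to $(gx_ux_v^{-1},0)=(ge,0)$. It follows that $(1,0)\cdot\phi(g)=(g,0)$ for all $g\in A_\D$, so $\phi$ is injective.
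\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:R12}, each of the three statements implies $\cR_1$ and $\cR_2$, so we assume these. If $\La$ has fewer than two components, then $\Sigma$ and $\D$ have no edges, (2) and (3) hold trivially, and (1) holds by Lemma~\ref{lem:action}.

If $\La$ has two components $C$ and $D$, then $\Sigma=\G_{CD}$. By Lemma~\ref{lem:expand}, statement (3) says that the $\La$-squares span $H_1(\Sigma)$. Thus (1) implies (3) by Lemma~\ref{lem:span}, (3) implies (2) by Lemma~\ref{lem:R34}, and (2) implies (1) by Lemmas~\ref{lem:trivial} and~\ref{lem:action}.
\end{proof}

\section{Visual RAAGs of finite index}\label{sec:index}

We now allow $\La$ to have any number of components, and we no longer assume $\cR_1$ and $\cR_2$. The graphs $\G_{CD}$ are defined as before. A \emph{cone vertex} of $\G$ is a vertex adjacent to all the others. Such a vertex is central in $W_\G$.

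\begin{definition}[Conditions $\cF_1$ and $\cF_2$]
Condition $\cF_1$ says that every vertex of $\G$ outside $\La$ is a cone vertex. Condition $\cF_2$ says that, for all distinct components $C,D$ of $\La$, each $c\in C$ is joined to each $d\in D$ by a path in $\G_{CD}$. Equivalently, each $\G_{CD}$ is connected.
\end{definition}

Partition $V(\G)$ into \emph{color classes}, namely the components of $\La$ and one singleton for each vertex outside $\La$. Let $\ell$ be the number of classes. Sending each vertex to the basis element indexed by its class defines a surjection $W_\G\to(\Z/2)^\ell$. Its kernel $K$ contains $G$.

\begin{lemma}\label{lem:index}
If $\cF_1$ and $\cF_2$ hold, then $G=K$, and so $[W_\G:G]=2^\ell$.
\end{lemma}

\begin{proof}
Let $C\ne D$ be components of $\La$, and let $c\in C$ and $d\in D$. The coset $Gcd$ depends only on $d$, and the coset $Gdc$ depends only on $c$. Label $d$ by the first coset and $c$ by the second. Adjacent vertices of $\G_{CD}$ receive the same label, so by $\cF_2$ all the labels agree. In particular, $Gdc=Gdc'$ for $c,c'\in C$, which means that $d(cc')d\in G$.

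We also have $s(cc')s=(sc)(c's)\in G$ for $s\in C$, and the vertices outside $\La$ are central by $\cF_1$. Hence $G$ is normal. The vertices of a color class have a common image in $W_\G/G$, and by $\cF_1$ and $\cF_2$ any two classes are joined by an edge of $\G$. So $W_\G/G$ is generated by $\ell$ commuting elements of order at most two. Thus $[W_\G:G]\le 2^\ell=[W_\G:K]$, and $G=K$.
\end{proof}

\begin{lemma}\label{lem:F12}
If $\cR_2$ holds and $G$ has finite index in $W_\G$, then $\cF_1$ and $\cF_2$ hold.
\end{lemma}

\begin{proof}
Suppose that $s\notin V(\La)$ is not adjacent to some $t\neq s$. Then $\pi_{s,t}(G)\subset\langle t\rangle$ has infinite index in the infinite dihedral group, which is impossible. This proves $\cF_1$.

For $\cF_2$, fix distinct components $C,D$ and vertices $c\in C$, $d\in D$. Let $\lambda\colon C\cup D\to\{0,1\}$ be the indicator function of the component of $\G_{CD}$ containing $c$. For $S\in\{C,\,D,\,C\cup D\}$, let each $s\in S$ act on $\Z$ by the reflection $z\mapsto\lambda(s)-z$, and let all other vertices act trivially. By $\cR_2$, adjacent vertices of $S$ act by the same reflection, so this is an action of $W_\G$. A word representing an element of $K$ has an even number of letters in $S$. Hence $K$ acts by translations, which gives a homomorphism $\tau_S\colon K\to\Z$.

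The homomorphism $\tau=\tau_{C\cup D}-\tau_C-\tau_D$ vanishes on every edge of $\La$, and so on $G$. Since $G$ has finite index in $K$, it follows that $\tau=0$. Both $\tau_C$ and $\tau_D$ vanish on $(cd)^2$, so
\[
0=\tau\big((cd)^2\big)=2\big(\lambda(c)-\lambda(d)\big).
\]
Thus $c$ and $d$ lie in the same component of $\G_{CD}$.
\end{proof}

It remains to bound the number of components. This is the only place where the dimension of $W_\G$ matters.

\begin{lemma}\label{lem:euler}
Suppose that $\G$ is triangle-free, $\phi$ is injective, and $G$ has finite index in $W_\G$. Then $\ell\le2$.
\end{lemma}

\begin{proof}
Conditions $\cR_1$, $\cR_2$, $\cF_1$ and $\cF_2$ hold by Lemmas~\ref{lem:R12} and~\ref{lem:F12}. Suppose that $\ell\ge3$. Any two color classes are joined by an edge, so a vertex outside $\La$, being a cone vertex, would lie in a triangle. Hence all the classes are components of $\La$.

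Put $n=|V(\G)|$, $m=|E(\G)|$ and $q=|E(\D)|$, and note that $n\ge2\ell$. Each of the $\binom\ell2$ graphs $\G_{CD}$ is connected. Every edge of $\G$ lies in exactly one of them, and every vertex lies in $\ell-1$ of them. By Lemma~\ref{lem:expand},
\begin{align*}
q\le\sum_{\{C,D\}}b_1(\G_{CD})&=m-(\ell-1)n+\binom\ell2\\
&=(3-2n+m)-(\ell-3)\Big(n-\frac{\ell+2}2\Big)<4-2n+m .
\end{align*}
The group $G\cong A_\D$ is torsion-free, and it has index $2^\ell$ by Lemma~\ref{lem:index}. As $q\ge0$, formula \eqref{eq:chiW} gives
\[
\chi(G)=2^{\ell-2}(4-2n+m)>q .
\]
On the other hand, $\D$ is triangle-free. Indeed, by Lemma~\ref{lem:commute}, choosing one endpoint from each of three pairwise commuting edges of $\La$ would produce a triangle in $\G$. So \eqref{eq:chiA} gives $\chi(G)=1-|E(\La)|+q<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (2) contains (1), and (3) implies (1) by Theorem~\ref{thm:two} and Lemma~\ref{lem:index}.

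Assume (1). Then $\ell\le2$ by Lemma~\ref{lem:euler}, so $\La$ has at most two components. Theorem~\ref{thm:two} gives $\cR_1$--$\cR_4$, and Lemma~\ref{lem:F12} gives $\cF_1$ and $\cF_2$. This is (3). By Lemma~\ref{lem:index}, the index of $G$ is $2^\ell\in\{2,4\}$. If $\ell=1$, then either $\G$ is a single vertex or $V(\G)$ is a single component of $\La$. In both cases $\G$ has no edges, by $\cR_2$. So $W_\G$ is a free product of groups of order two, and is virtually free. This proves (2).
\end{proof}

\section{Applications}

Checking $\cR_4$ from its definition means examining every cycle of $\G$. The results above replace this by a count.

\begin{cor}\label{cor:count}
Let $\G$ be a connected bipartite graph whose parts $C$ and $D$ each have at least two vertices. Let $\La$ be the union of a tree with vertex set $C$ and a tree with vertex set $D$. Then $G=\langle E(\La)\rangle$ has index four in $W_\G$. The number of $\La$-squares is at most $|E(\G)|-|V(\G)|+1$, with equality if and only if $(G,E(\La))$ is a RAAG system.
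\end{cor}

\begin{proof}
Conditions $\cR_1$, $\cR_2$, $\cF_1$ and $\cF_2$ hold by construction. Apply Lemma~\ref{lem:index}, Lemma~\ref{lem:expand} and Theorem~\ref{thm:two}.
\end{proof}

\begin{example}
We recover the first assertion of \cite[Corollary 5.1]{DL24}. Start with a cycle through $c_1,d_1,\dots,c_k,d_k$, where $k\ge3$. Form $\G$ by adding two adjacent vertices $c_0$ and $d_0$, and joining $c_0$ to every $d_i$ and $d_0$ to every $c_i$. Let $\La$ consist of the edges $c_0c_i$ and $d_0d_i$ for $1\le i\le k$. Then $c_0c_i$ and $d_0d_j$ span a $\La$-square exactly when $c_i$ is adjacent to $d_j$, so $\D$ is a cycle of length $2k$. Since
\[
|E(\G)|-|V(\G)|+1=(4k+1)-(2k+2)+1=2k,
\]
Corollary~\ref{cor:count} shows that the RAAG on a $2k$-cycle is a subgroup of index four in $W_\G$.
\end{example}

\begin{thebibliography}{CDEK25}

\bibitem[Cas25]{Cas}
Christopher~H. Cashen, \emph{RAAGedy right-angled Coxeter groups II: in the quasiisometry class of the tree RAAGs}, arXiv:2504.06911, 2025.

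\bibitem[CDEK25]{CDEK}
Christopher~H. Cashen, Pallavi Dani, Alexandra Edletzberger, and Annette Karrer, \emph{RAAGedy right-angled Coxeter groups}, arXiv:2506.16789, 2025.

\bibitem[CE25]{CE}
Christopher~H. Cashen and Alexandra Edletzberger, \emph{Visual right-angled Artin subgroups of two-dimensional right-angled Coxeter groups}, J. Group Theory \textbf{28} (2025), 1237--1259.

\bibitem[Cha07]{Cha}
Ruth Charney, \emph{An introduction to right-angled Artin groups}, Geom. Dedicata \textbf{125} (2007), 141--158.

\bibitem[CR22]{CR1}
Yu-Chan Chang and Lorenzo Ruffoni, \emph{A graphical description of the BNS-invariants of Bestvina--Brady groups and the RAAG recognition problem}, arXiv:2212.06901, 2022.

\bibitem[CR26]{CR2}
Yu-Chan Chang and Lorenzo Ruffoni, \emph{Matroids and isomorphism problems for Bestvina--Brady groups}, arXiv:2609.16345, 2026.

\bibitem[Dav08]{Dav}
Michael~W. Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monographs Series, vol.~32, Princeton University Press, Princeton, NJ, 2008.

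\bibitem[DiL99]{DiL}
Warren Dicks and Ian~J. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), no.~2, 343--348.

\bibitem[DJ00]{DJ}
Michael~W. Davis and Tadeusz Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra \textbf{153} (2000), no.~3, 229--235.

\bibitem[DL21]{DL21}
Pallavi Dani and Ivan Levcovitz, \emph{Subgroups of right-angled Coxeter groups via Stallings-like techniques}, J. Comb. Algebra \textbf{5} (2021), no.~3, 237--295.

\bibitem[DL24]{DL24}
Pallavi Dani and Ivan Levcovitz, \emph{Right-angled Artin subgroups of right-angled Coxeter and Artin groups}, Algebr. Geom. Topol. \textbf{24} (2024), no.~2, 755--802; arXiv:2003.05531.

\bibitem[LaF17]{LaF}
Garret LaForge, \emph{Visible Artin subgroups of right-angled Coxeter groups}, Ph.D. thesis, Tufts University, 2017.

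\bibitem[vdW48]{vdW}
B.~L. van der Waerden, \emph{Free products of groups}, Amer. J. Math. \textbf{70} (1948), 527--528.

\end{thebibliography}

\end{document}
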